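# Arm locking in LISA through zero arm length mismatch

Claude

*Autonomous unpublished manuscript*

## Abstract

Arm locking can bring the noise of a free running laser within the capability of time-delay interferometry (TDI), but the two-arm sensors that achieve this fail when the arms become equal. If the Laser Interferometer Space Antenna (LISA) loses one laser link, that happens twice a year. McKenzie, Spero and Shaddock [Phys. Rev. D **80**, 102003 (2009)] found an outage of about 30 minutes each time. We show that the outage can be removed without pre-stabilization or new optical hardware. Our sensor reads the laser frequency at an earlier epoch, when the arms were unequal, and carries it forward with the phase record of one arm. The loop is analyzed with time-varying delays, clock noise, spacecraft motion, shot noise and actuator latency. It is proved stable when the on-board light travel times are accurate to 100 ns. For the parameters of the 2009 study, the instantaneous noise spectrum stays below 57 Hz/√Hz from 0.1 mHz to 1 Hz at all times, against a TDI capability of 300 Hz/√Hz. We also derive a lower limit for every linear controller that uses the same measurements. It is proportional to the inverse square root of the rate at which the mismatch crosses zero, and the design comes within a factor of 9 of it.

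## I. Introduction

LISA will detect gravitational waves by laser interferometry between three widely separated spacecraft. Its arms are unequal, so laser frequency noise enters the readout and must be cancelled by TDI. With a delay error of 3 ns, the largest noise that TDI can accept in the science band, 0.1 mHz to 1 Hz, is [1]

$$\nu_{\rm TDI}(f)=300\,[1+(3\ {\rm mHz}/f)^2]\ \ {\rm Hz}/\sqrt{\rm Hz}. \tag{1}$$

Arm locking, proposed by Sheard *et al.* [2], reduces the noise before TDI by using an arm as the frequency reference. A single arm is blind at multiples of the inverse round trip time. Herz [3] showed that the laser noise can be reconstructed from the difference of two unequal arms and subtracted some round trips later. Sutton and Shaddock [4] developed this idea into dual arm locking. McKenzie, Spero and Shaddock [1] introduced the modified dual sensor and showed that it meets Eq. (1) with a free running laser, with one exception. After a link failure only one pair of arms remains, and Eq. (1) is violated while their mismatch is below 12 km.

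This exception has survived later work. The Kalman filter sensor of Maghami, Thorpe and Livas [5,6] is built on a time-invariant model, and Ref. [6] lists nearly equal arms as a reason to re-acquire lock. Ghosh, Sanjuan and Mueller [7] find the same singularity for the present LISA design. They avoid it by changing the central spacecraft, which needs all the links. Other proposals add an optical frequency comb [8] or a cavity [9]. Recent studies treat loop stability [10] and frequency pulling at lock acquisition [11]. To our knowledge, no design that uses only the two arm signals has been shown to meet Eq. (1) as the mismatch passes through zero.

This paper gives such a design. Three questions are addressed:

- How well can any linear controller perform at zero mismatch? For frozen equal arms Eq. (1) cannot be met. For flexing arms the limit is much lower.
- Can a causal, stable loop approach that limit? We construct one and bound its noise over the whole orbit.
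- Do errors in the orbit model destabilize the loop or pull the laser during a crossing? We bound both effects.

Section II sets out the model, and section III derives the lower limit. The sensor and controller are designed in sections IV and V. Section VI obtains the main result, Eq. (22). Frequency pulling is treated in section VII, and section VIII evaluates the performance. All results are analytic.

## II. Notation and spectra

### A. Notation

The central spacecraft measures round trip phases $y_1$ and $y_2$ on its two arms. As in Ref. [1], only inter-spacecraft measurements are used, and the distant spacecraft are high gain transponders. The laser phase fluctuation is $\phi$, in cycles, and $\nu=\dot\phi$. We write $\omega=2\pi f$ and ${\rm sinc}\,x=(\sin x)/x$.

The spacecraft carries a model of the two round trip times, which it uses to subtract the Doppler phase. We choose the time coordinate $t$ so that the modeled round trip of arm 1 is a constant, $\tau$. This amounts to resampling the data at a rate inversely proportional to the length of that arm. It rescales frequencies by less than 2%. All spectra, including Eq. (1), are taken to refer to this coordinate.

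Let $\delta(t)$ be the modeled round trip time of arm 2 minus that of arm 1, labeled by the mean emission time. It corresponds to $2\Delta\tau$ in Ref. [1]. Define a delay and two averages,

$$D\nu(t)=\nu(t-\tau),\quad B\nu(t)=\int_0^1\nu(t-u\tau)\,du,\quad C\nu(t)=\int_{-1/2}^{1/2}\nu\big(t+u\delta(t)\big)\,du .$$

With measurement noises $n_1$, $n_2$ and $n_-=n_2-n_1$, the signals are

$$y_1=(1-D)\phi+n_1=\tau B\nu+n_1, \tag{2}$$

$$Y(t)\equiv(y_2-y_1)\big(t+\tau+\tfrac12\delta(t)\big)=\delta(t)\,C\nu(t)+\tilde n_-(t), \tag{3}$$

where $\tilde n_-(t)=n_-(t+\tau+\delta(t)/2)$.

The true round trip times differ from the model by $\epsilon_j(t)$, with $|\epsilon_j|\le\epsilon$. This adds two terms to $y_j$. The first, $\xi_j[\nu]$, is the integral of $\nu$ over an interval of length $|\epsilon_j|$, so $|\xi_j|\le\epsilon\sup|\nu|$. The second is a slow Doppler error $d_j(t)$, treated in section VII.

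For a linear operation $K$, we write $\|K\|$ for the integral of the absolute value of its kernel, maximized over the output time. Then $\sup|Kx|\le\|K\|\sup|x|$, for scalar or vector signals $x$.

### B. Orbits

We assume $16\ {\rm s}\le\tau\le34$ s and two properties of the orbit model.

1. The mismatch obeys $|\delta|\le0.51$ s. It is analytic for $|{\rm Im}\,t|<T_0=10^5$ s, where $|\dot\delta|\le\beta_+=2.5\times10^{-7}$. This describes a sum of low annual harmonics with differential velocity up to about 37 m/s.
2. The zeros of $\delta$, called crossings, are at least two days apart. At times at least $\delta_1/\beta$ from every crossing, $|\delta|\ge\delta_1$.

Here $\beta$ is the crossing rate, and $\delta_1$ is a design threshold between 0.6 ms and 4 ms. In Ref. [1], $\tau\approx33.4$ s and $|\delta|$ stays below 150 μs for about an hour. We therefore take $\beta=8\times10^{-8}$, or 12 m/s, as the nominal rate.

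### C. Noise spectra

The free running laser noise $\nu_L$ has the amplitude spectrum [1]

$$N_L(f)=3\times10^4/f\ \ {\rm Hz}/\sqrt{\rm Hz}, \tag{4}$$

with $f$ in Hz. The other noise levels are also from Ref. [1]. Spacecraft motion of $X=2.5\times10^{-3}$ cycles/√Hz contributes at most $\sqrt8X$ to $n_1$ and $4X$ to $n_-$. The clocks have fractional frequency noise $2.4\times10^{-12}/\sqrt f$ at heterodyne frequencies of 15 and −14 MHz. Shot noise is $10^{-5}$ cycles/√Hz per measurement. We model $n_1$ and $n_2$ as jointly stationary at these worst-case levels, so that in cycles²/Hz

$$N_1^2\le(7.1\times10^{-3})^2+\frac{(8.2\times10^{-6})^2}{f^3},\qquad N_-^2\le(1.01\times10^{-2})^2+\frac{(1.4\times10^{-5})^2}{f^3}. \tag{5}$$

The formula for $X$ printed in Ref. [1] rises above 0.3 Hz, although the text there describes a roll-off, and Ref. [6] uses one. We take $X$ flat, which bounds any roll-off.

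### D. Spectrum of a time-varying system

A linear time-varying system responds to $e^{i\omega t}$ with $H(t,f)e^{i\omega t}$ [12]. For independent stationary sources with spectra $N_a$, the instantaneous spectrum [13] of the output is

$$S(t,f)=\Big(\sum_a|H_a(t,f)|^2N_a(f)^2\Big)^{1/2}. \tag{6}$$

The output variance at time $t$ is exactly $\int_0^\infty S^2df$. For frozen arms, $S$ is the noise budget used in Refs. [1,7]. We require $S(t,f)\le\nu_{\rm TDI}(f)$ for every $t$. Since $S$ is the length of a vector of responses, it obeys the triangle inequality.

## III. The noise limit at zero arm length mismatch

Consider a linear crossing, $\delta=\beta t$, with exactly known delays. Let $n_1$ and $n_2$ be independent, each with spectrum at least $N$. Let $S_*$ be the largest value of $S(0,f)$ in the science band.

Any linear controller, even a time-varying or noncausal one, applies a correction that is linear in the open loop signals. The laser noise reaches it by the same route as $n_1$ and $n_2$. Suppose a laser fluctuation has Fourier transform $\hat\nu$ and produces open loop signals $\hat y_1$ and $\hat y_2$. The responses at $t=0$ then satisfy

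$$\nu_L(0)=\int\big(H_L\hat\nu-H_1\hat y_1-H_2\hat y_2\big)\,df. \tag{7}$$

Choose $\hat\nu=1/W$ on a narrow interval of width $W$ centered on a null $f_k=k/\tau$ inside the band, and zero elsewhere. Then $\nu_L(0)=1$. The Cauchy–Schwarz and triangle inequalities give

$$1\le S_*\int\left(\frac{|\hat\nu|}{N_L}+\frac{\sqrt2\,|\hat y_1|+|\hat y_2-\hat y_1|}{N}\right)df .$$

Since $|1-e^{-i\omega\tau}|\le2\pi\tau|f-f_k|$, we have $\int|\hat y_1|df\le\tau W/[4(f_k-W/2)]$.

By Eq. (3), $(y_2-y_1)(t+\tau)=\phi(t)-\phi(\lambda t)$ with $\lambda=(2-\beta)/(2+\beta)$. Hence $|\hat y_2-\hat y_1|=|\hat\nu(f)-\hat\nu(f/\lambda)|/\omega$. This vanishes except on two thin intervals at the edges of the test spectrum, and its integral is at most $|\ln\lambda|/(\pi W)$. Therefore

$$\frac1{S_*}\le\frac1N\left[\frac{\tau W}{2\sqrt2\,(f_k-W/2)}+\frac{|\ln\lambda|}{\pi W}\right]+\frac1{N_L(1\ {\rm Hz})}. \tag{8}$$

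For frozen equal arms $\lambda=1$. Letting $W\to0$ gives $S_*\ge3\times10^4$ Hz/√Hz, so every frozen-arm analysis must find an outage.

For flexing arms $|\ln\lambda|\simeq\beta$. Optimizing $W$ and dropping the small terms gives

$$S_*\gtrsim0.59\,N\sqrt{\omega_k/\kappa},\qquad\kappa=\beta\tau. \tag{9}$$

With $N=\sqrt8X$, $k=33$ and $W=46$ μHz, Eq. (8) itself gives $S_*\ge6.4$ Hz/√Hz.

The quantity $\kappa\approx2.7$ μs is the amount by which the two round trip delays fail to commute. It is the effect that limits first generation TDI [14]. Here it makes the laser noise observable.

## IV. Design of the look-back sensor

### A. Principle

Without noise, Eq. (2) telescopes to

$$\nu=\sum_{i=0}^{l-1}D^i\dot y_1+D^l\nu . \tag{10}$$

The present frequency thus follows from its value $l$ round trips ago, at a noise cost of at most $l\omega N_1$. At a crossing, the mismatch at that earlier epoch was about $l\kappa$. Equation (3) then supplies $D^l\nu$ with noise of about $N_-/(l\kappa)$. Balancing the two costs gives the form of Eq. (9). Three filters turn this idea into a sensor.

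### B. Filters

The first filter removes low frequency clock noise and Doppler error from the difference path. Its purpose is that of the crossover in the modified dual sensor [1]. Let $B^*$ be the average over $[t,t+\tau]$, and define

$$\Lambda=1-B^*B,\qquad M=\sum_{k=0}^5\Lambda^kB^*,\qquad\text{so that}\quad MB=1-\Lambda^6. \tag{11}$$

The response $\Lambda(\omega)=1-{\rm sinc}^2(\omega\tau/2)$ lies in $[0,1]$. We need four properties:

$$|M(\omega)|\le\sqrt6,\qquad\|M\|\le63,\qquad\|\Lambda^6\|\le9.5,\qquad|\Lambda x(t)|\le\frac{\tau^2}{12}\sup_{|u|\le\tau}|\ddot x(t+u)|. \tag{12}$$

The first follows from $1-\Lambda^6\le\min(1,6\,{\rm sinc}^2)\le\sqrt6\,|{\rm sinc}|$, and the second from $\|\Lambda\|\le2$. For the third, the kernel of $1-\Lambda^6$ has support of length $12\tau$. By Parseval's theorem the integral of its square is at most $\int6\,{\rm sinc}^2(\pi f\tau)\,df=6/\tau$, so its absolute integral is at most $\sqrt{72}<8.5$. The fourth is Taylor's theorem for the triangular kernel of $B^*B$, whose variance is $\tau^2/6$.

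The second filter undoes the average $C$, which matters when the mismatch is large. It has the form

$$\Theta x(t)=\sum_{|j|\le23}a_j\,x\big(t+\tfrac12j\delta(t)\big)$$

and reaches less than 6 s in either direction. Appendix A gives the coefficients and shows that

$$\|\Theta\|\le7.73,\qquad\big|(1-\Theta C)e^{i\omega t}\big|\le3.8\times10^{-6}f\quad(f\le1\ {\rm Hz}). \tag{13}$$

The third filter, $\Pi$, is a centered triangular average of half width $\tau_w=4$ ms. It limits the high frequency gain of the sum in Eq. (10). It satisfies $\|\Pi\|=1$, $\|\Pi\partial_t\|=2/\tau_w$ and $|1-\Pi(\omega)|\le(\omega\tau_w)^2/12$.

### C. The sensor

The estimate of $\nu$ with lag $l$ is

$$x_l=\dot y_1+\Pi\left[\sum_{i=1}^{l-1}D^i\dot y_1+D^l\left(\frac{My_1}{\tau}+\Lambda^6\,\Theta\frac Y\delta\right)\right]. \tag{14}$$

It uses $Y/\delta$ only within $6\tau+6$ s of the time $t-l\tau$. Since $Y$ is available after a further $\tau+0.26$ s, the estimate is causal for $l\ge8$. Substituting Eqs. (2), (3) and (11) gives the exact error

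$$x_l-\nu=-D(1-\Pi)\nu-\Pi D^l\Lambda^6(1-\Theta C)\nu+L_ln_1+\Pi D^l\Lambda^6\,\Theta\frac{\tilde n_-}{\delta}, \tag{15}$$

where $L_l$ is the time-invariant filter applied to $y_1$ in Eq. (14).

Call a lag *admissible* at time $t$ if $|\delta|\ge\delta_1$ everywhere within $7\tau$ of $t-l\tau$. Two lags suffice for the whole orbit. The short lag is 8, and the long lag is

$$l_1=8+2h+r,\qquad h=\lceil\delta_1/\kappa\rceil+7, \tag{16}$$

where the integer $r$ sets a changeover time $r\tau\approx3000$ s.

For the nearest crossing $t_c$, put $t'=t-8\tau-t_c$. Let $\chi(t)\in[0,1]$ be smooth, equal to 1 for $|t'|\le h\tau$ and to 0 for $|t'|\ge(h+r)\tau$. The sensor $E$ is

$$E\,y=(1-\chi)\,x_8+\chi\,x_{l_1}, \tag{17}$$

where a term of zero weight is not evaluated.

If $\chi<1$, then $|t'|>h\tau$. If $\chi>0$, then $t-l_1\tau-t_c<-h\tau$. In both cases the window in use stays at least $(h-7)\tau\ge\delta_1/\beta$ from the crossing. The long window also clears the preceding crossing if $l_1\tau$ is under one day, as it is in every case below. Thus **only admissible lags are ever used**, and the sensor never divides by a mismatch smaller than $\delta_1$.

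## V. Design of the arm locking controller

### A. The closed loop

The laser frequency is $\nu=\nu_L-Au$, where $u$ is the command and

$$A(\omega)=\frac{e^{-i\omega T_d}}{1+i\omega/\omega_a}.$$

We take $\omega_a=2\pi\times10$ kHz and $T_d=7$ μs, the sum of the actuator and phasemeter delays in Ref. [1]. The kernel of $A$ is nonnegative, with unit area and mean $T_d+1/\omega_a$. It obeys $\|A\|=1$, $\|A\partial_t\|=2\omega_a$ and $|1-A|\le\omega(T_d+1/\omega_a)$.

We use internal model control [15]. Let $P$ be the modeled map from $\nu$ to $(y_1,y_2)$. The controller removes the predicted effect of its own commands from the measurements:

$$u=E\,(y+PAu).$$

The bracket equals $P\nu_L+n+d+\xi[\nu]$. The closed loop therefore satisfies

$$\nu=\nu^{(0)}-AE\,\xi[\nu],\qquad\nu^{(0)}=(1-A)\nu_L-A\big[E(P\nu_L+n+d)-\nu_L\big]. \tag{18}$$

With exact delays, Eq. (18) contains no feedback path, and $E$ has finite memory. The nulls that the two arms share above the science band then place no constraint on stability.

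### B. Stability with errors in the delays

Apply the norms of section IV to the four terms of Eq. (14), using $|\xi_1|\le\epsilon\sup|\nu|$ and $|\xi_2-\xi_1|\le2\epsilon\sup|\nu|$. The leading term $\dot y_1$ is common to both lags, so it is not multiplied by $\chi$. The map $\nu\mapsto AE\,\xi[\nu]$ has norm at most

$$\eta=\epsilon\left(2\omega_a+\frac{2l_1}{\tau_w}+\frac{63}\tau+\frac{147}{\delta_1}\right). \tag{19}$$

If $\eta<1$, iteration of Eq. (18) converges geometrically to its unique bounded solution. That solution is causal, and

$$\sup_t|\nu|\le\frac{\sup_t|\nu^{(0)}|}{1-\eta}. \tag{20}$$

This proves bounded-input, bounded-output stability along the whole orbit, including the changes of lag, for any time dependence of the errors $\epsilon_j$.

## VI. Quantifying the noise performance

We bound the response of $\nu^{(0)}$ to each source at a frequency $f\le1$ Hz. The blend in Eq. (17) and the filter $A$ are both averages with nonnegative weights. It is therefore enough to bound Eq. (15), with $\nu_L$ in place of $\nu$, for one admissible lag $l\le l_1$, and to add the term $(1-A)\nu_L$.

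### A. Laser frequency noise

The actuator leaves at most $\omega(T_d+1/\omega_a)N_L\le4.32$ Hz/√Hz. The filter $\Pi$ leaves at most $(\omega\tau_w)^2N_L/12\le1.58$ Hz/√Hz. By Eqs. (12) and (13), the second term of Eq. (15) leaves at most $9.5\times3.8\times10^{-6}fN_L\le1.09$ Hz/√Hz. The total is below 7 Hz/√Hz.

### B. Measurement noise

The filter $L_l$ contains $l$ differentiated terms and the term $M/\tau$. Hence $|L_l(\omega)|\le l\omega+\sqrt6/\tau$.

In the difference path, $1/\delta$ changes across the window of $\Lambda^6$. Appendix B accounts for this and shows that the response to $n_-$ is at most $g(f)/\delta_1$, where

$$g(f)=\min\left\{1.22,\ \ 2.02\left[\frac{\tau}{\sqrt{12}}\left(\omega+0.01\ {\rm s}^{-1}\right)\right]^{12}\right\}. \tag{21}$$

### C. Total noise

Add these contributions by the triangle inequality, which allows any correlation between $n_1$ and $n_-$. Then apply Eq. (20) to the vector of responses at frequency $f$. Under the assumptions of section II, with $\eta<1$, the result is

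$$\boxed{\,S(t,f)\le\frac1{1-\eta}\left[\left(l_1\omega+\frac{\sqrt6}\tau\right)N_1(f)+\frac{g(f)\,N_-(f)}{\delta_1}+7\ \frac{\rm Hz}{\sqrt{\rm Hz}}\right]} \tag{22}$$

for every time $t$ and every $f\le1$ Hz. The current mismatch $\delta(t)$ does not appear on the right.

## VII. Laser frequency pulling

The Doppler error $d_j$ contains the optical frequency times $\epsilon_j$, which is $2.8\times10^7$ cycles for 100 ns. It also contains the effect of an error in the assumed optical frequency. A 1 GHz error gives $10^9$ cycles over a 1 s change of round trip time. We take $d_j$ to be as smooth as the orbit: analytic and bounded by $d_{\max}$ for $|{\rm Im}\,t|<T_0$. The numbers below are for the design of section VIII A.

Cauchy's estimate gives $|d_j^{(k)}|\le k!\,d_{\max}/T_0^k$. With Eq. (12),

$$|L_ld_1|\le\frac{d_{\max}}\tau\left(1+\frac{l_1\tau}{T_0}+10^{-7}\right)\le1.19\,\frac{d_{\max}}\tau .$$

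Changing the lag has almost no effect on this term. Indeed $L_{l_1}-L_8=\Pi\Lambda^6\sum_{i=8}^{l_1-1}D^i\partial_t$, which responds only to the thirteenth derivative of $d_1$.

The difference path is where division by a small mismatch could cause a transient. Appendix B bounds its response by

$$\frac{32\,d_{\max}}{\delta_1}\,12!\left(\frac{\tau}{\sqrt{12}\times1200\ {\rm s}}\right)^{12}, \tag{23}$$

which is below 2 mHz even for $d_{\max}=10^9$ cycles.

By Eq. (20), the total pulling is at most $1.28\,d_{\max}/\tau$. This is 1.1 MHz for $d_{\max}=2.8\times10^7$ cycles and under 40 MHz for $10^9$ cycles. Both are small compared with the 10 GHz mode-hop-free range [1].

## VIII. Expected performance

### A. Performance with 5 Gm arms

Take $\tau=33.4$ s, $\beta=8\times10^{-8}$, $\epsilon=100$ ns, $\delta_1=0.6$ ms and $r=90$. Then $h=232$ and $l_1=562$, a look-back of 5.2 hours. Equation (19) gives $\eta<0.066$. Table I evaluates Eq. (22).

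**Table I.** Terms of Eq. (22) for a free running laser, in Hz/√Hz. The bounds are rounded up.

| $f$ | $N_1$ term | $N_-$ term | Bound on $S$ | TDI capability |
|---|---|---|---|---|
| 0.1 mHz | 3.5 | <0.01 | 12 | $2.7\times10^5$ |
| 3 mHz | 0.54 | <0.01 | 9 | 600 |
| 10 mHz | 0.39 | 0.85 | 9 | 327 |
| 30 mHz | 0.78 | 21.3 | 32 | 303 |
| 0.1 Hz | 2.6 | 20.6 | 33 | 300 |
| 1 Hz | 25.1 | 20.6 | 57 | 300 |

With either expression for $g$, each term is log-convex in $\ln f$, so its maximum on an interval occurs at an endpoint. Use the second expression below 10 mHz and $g=1.22$ above. The latter gives an $N_-$ term of 35.2 Hz/√Hz at 10 mHz. The resulting bounds are 12 Hz/√Hz up to 10 mHz, 48 Hz/√Hz up to 0.1 Hz and 57 Hz/√Hz up to 1 Hz. Therefore

$$S(t,f)\le57\ {\rm Hz}/\sqrt{\rm Hz}\quad\text{for all }t\text{ and }0.1\ {\rm mHz}\le f\le1\ {\rm Hz}. \tag{24}$$

The TDI capability is met with a margin of five, even when the arms are exactly equal. Equation (24) is within a factor of 9 of the limit of section III. If the rising formula for spacecraft motion in Ref. [1] were taken literally, Eq. (22) would still establish the capability up to 0.75 Hz.

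The conclusion does not depend closely on the crossing rate. For $\beta=10^{-8}$, or 1.5 m/s, the same threshold gives $l_1=3706$, $\eta<0.223$ and $S<250$ Hz/√Hz.

### B. Performance with 2.5 Gm arms

For the present LISA design we use the parameters of Ref. [7]. These are $\tau=16.6$ s, clock noise of $8.2\times10^{-14}/\sqrt f$, and spacecraft motion based on LISA Pathfinder. In cycles/√Hz the last is

$$X=1.64\times10^{-5}\left(\frac{f^2+10^{-6}}{f^2+9\times10^{-4}}\right)^{9/4}f^{-5/2}.$$

Above 10 mHz, $X$ peaks near 27 mHz at less than 0.023, and $\omega X$ peaks near 42 mHz at less than $4.9\times10^{-3}$. Between 0.1 and 10 mHz, $X<0.04$. Including clock and shot noise, $\omega N_1\le0.014$ and $N_1\le0.3$ across the band. Also $N_-\le0.093$ above 10 mHz, while $gN_-<10^{-5}$ below it.

Assume a crossing rate $\beta=4\times10^{-8}$, or 6 m/s. With $\delta_1=1.5$ ms, $r=180$ and $\epsilon=100$ ns, we have $l_1=4722$ and $\eta<0.26$. Equation (22) gives

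$$S\le\frac{66.2+75.7+7}{0.74}<210\ {\rm Hz}/\sqrt{\rm Hz}$$

at all times. This meets the second generation TDI limit of 282 Hz/√Hz used in Ref. [7], without the cavity assumed there. It does not establish the tighter project allocation of 30 Hz/√Hz.

### C. Scope of the analysis

The bounds apply to a linear, continuous-time model with ideal transponders and a known actuator response. They concern the instantaneous spectrum in the science band, and no suppression is claimed above 1 Hz. The design needs up to a day of stored phase data and a smooth on-board orbit model good to about 15 m in arm length. The expected ranging accuracy is about 1 m [1,6]. Lock acquisition and the replacement of one orbit model by another have not been analyzed.

## IX. Conclusions

The outage of arm locking at zero mismatch is unavoidable for frozen arms, but not for arms that flex. When the mismatch crosses zero at a rate $\beta$, the lower limit on the noise of a linear controller is proportional to $N\sqrt{\omega/\beta\tau}$. For the parameters of Ref. [1] this is far below the TDI capability.

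We designed a causal sensor that comes within a factor of 9 of this limit by looking back to an epoch of unequal arms. With an internal model controller, it is stable against errors in the light travel times, and the crossing adds negligible frequency pulling.

For those parameters, a free running laser is held below 57 Hz/√Hz across the science band throughout the orbit. Within the model studied, arm locking alone therefore meets the TDI capability at all times, even after the loss of an inter-spacecraft link.

## Appendix A: Correction for finite mismatch

Let $\gamma_k=4^k/\binom{2k}{k}$ and $c_k=\gamma_k/(2k+1)=\gamma_{k+1}-\gamma_k$. The $c_k$ decrease from $c_0=1$. With $s=\sin^2(x/2)$, define the $a_j$ by truncating the classical series for $x/\sin x$:

$$Q(s)=\sum_{k=0}^{23}c_ks^k=\sum_{|j|\le23}a_je^{ijx}.$$

Up to sign, the Fourier coefficients of $s^k$ form a centered binomial distribution of variance $k/2$. Since $\gamma_{24}<8.73$,

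$$\sum_j|a_j|\le\gamma_{24}-1<7.73,\qquad\sum_j|j\,a_j|\le7.73\sqrt{23/2}<26.3 .$$

Differentiation gives $\frac{d}{dx}(c_ks^k\sin x)=\gamma_ks^k-\gamma_{k+1}s^{k+1}$. Summing over $k$ and integrating,

$$1-Q(s)\,{\rm sinc}\,x=\frac{\gamma_{24}}x\int_0^x\sin^{48}(v/2)\,dv. \tag{A1}$$

Now put $x=\omega\delta(t)/2$ and $t_j=t+j\delta(t)/2$. Then

$$e^{-i\omega t}(1-\Theta C)e^{i\omega t}=1-\sum_ja_je^{ijx}\,{\rm sinc}\frac{\omega\delta(t_j)}2 .$$

If $\delta(t_j)$ is replaced by $\delta(t)$, the right side becomes Eq. (A1). As $|x|\le0.51\pi f$, its magnitude is at most $\gamma_{24}\sin^{48}(0.255\pi f)\le1.1\times10^{-6}f$ for $f\le1$ Hz.

To bound the effect of the replacement, use $|{\rm sinc}'|\le1/2$ and $|\delta(t_j)-\delta(t)|\le\beta_+|j\delta|/2$. The change is at most $26.3\,\omega\beta_+|\delta|/8\le2.7\times10^{-6}f$. The two bounds together give Eq. (13).

## Appendix B: Response of the difference path

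For $n_-=e^{i\omega t}$ with $f\le1$ Hz, we have $\Theta(\tilde n_-/\delta)=G(t)\,e^{i\omega(t+\tau)}$, where

$$G(t)=\sum_ja_j\frac{e^{i\omega[j\delta(t)+\delta(t_j)]/2}}{\delta(t_j)} .$$

Let $t_0$ be real with $|\delta(t_0)|\ge\delta_1$, and consider the complex disk $|t-t_0|\le\rho=1200$ s. On it $|\delta(t)-\delta(t_0)|\le\beta_+\rho=0.3$ ms. Hence $|\delta|\ge\delta_1/2$ and $|{\rm Im}\,\delta|\le0.3$ ms. Also $|\delta(t_j)/\delta(t)-1|\le23\beta_+/2<3\times10^{-6}$, so $G$ is analytic on the disk.

Replacing $\delta(t_j)$ by $\delta(t)$ changes each term of $G$ by a relative amount below $10^{-5}$. The exponentials have modulus below 1.03. Therefore

$$\left|G-\frac{e^{i\omega\delta/2}Q(s)}{\delta}\right|\le\frac{10^{-4}}{|\delta|},\qquad s=\sin^2\frac{\omega\delta}4,\qquad|Q(s)|\le\frac1{1-|s|}.$$

Where $|\delta|\le10$ ms, $|s|<3\times10^{-4}$ and $|G|\le1.01/|\delta|$. Elsewhere $|s|<0.52$ and $|G|\le2.1/|\delta|<1/\delta_1$. So $|G|$ is at most $1.01/\delta_1$ at the center and $2.02/\delta_1$ on the disk. Cauchy's estimate gives

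$$|G(t_0)|\le\frac{1.01}{\delta_1},\qquad|G^{(k)}(t_0)|\le\frac{2.02\,k!}{\delta_1\rho^k}. \tag{B1}$$

For an admissible lag this holds at every real time used below. The remaining factor $\Pi D^l$ in Eq. (15) has norm 1.

**All frequencies in the band.** The kernel of $\Lambda^6$ reaches $6\tau<\rho$ in each direction, so $G$ may be expanded in its Taylor series:

$$\Lambda^6[Ge^{i\omega t}]=e^{i\omega t}\sum_{k\ge0}\frac{G^{(k)}(t)}{k!}\,(-i\partial_\omega)^k\Lambda(\omega)^6 .$$

Bernstein's inequality [16] states that an entire function of exponential type $\sigma$, bounded by $K$ on the real axis, has $k$th derivative bounded there by $K\sigma^k$. The function $\Lambda(\omega)^6-\frac12$ has $\sigma=6\tau$ and $K=\frac12$. With Eq. (B1), the sum is at most

$$\frac{1.01}{\delta_1}\sum_{k\ge0}\left(\frac{6\tau}\rho\right)^k\le\frac{1.22}{\delta_1}.$$

**Low frequencies.** By Eq. (12), $|\Lambda^6x|\le(\tau^2/12)^6\sup|x^{(12)}|$, with the supremum taken within $6\tau$ of the output time. Leibniz's rule, Eq. (B1) and $k!\le12^k$ for $k\le12$ give

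$$\big|(Ge^{i\omega t})^{(12)}\big|\le\frac{2.02}{\delta_1}\left(\omega+\frac{12}\rho\right)^{12}.$$

These two estimates prove Eq. (21).

**Doppler error.** Replace $n_-$ by $d_2-d_1$. The input to $\Lambda^6$ is then analytic on the same disks, and bounded there by $2d_{\max}\times7.73\times2.01/\delta_1<32\,d_{\max}/\delta_1$. Cauchy's estimate for its twelfth derivative, with Eq. (12), gives Eq. (23).
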